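\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\scU}{\mathscr{U}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\dtv}{d_{\mathrm{TV}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Unrooted plane trees: a short proof]{A short proof of the Galton--Watson approximation of simply generated unrooted plane trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
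\keywords{random trees, unrooted plane trees, Galton--Watson trees}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Ramzews and Stufler: up to an exponentially small error in total variation, a simply generated unrooted plane tree is a conditioned Galton--Watson tree with a small tree attached to its root. As in the original, the generating series of the weights is only required to have positive radius of convergence. The error bound and the limit of the small tree both come from one crude estimate, namely that the probability for two independent Galton--Watson trees to have $n$ vertices in total does not decay exponentially. We also show that the hypothesis cannot be dropped, which disproves a conjecture of the same authors.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{planted plane tree} is a rooted tree in which the children of each vertex are linearly ordered. Weighting such trees by their outdegrees leads to the model of \emph{simply generated trees}, which includes Galton--Watson trees conditioned on their size and is surveyed by Janson~\cite{Janson}. An \emph{unrooted plane tree} has no root and carries a cyclic order on the neighbours of each vertex. It may have rotational symmetries, so different trees of the same size can be planted in different numbers of ways.

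Wang~\cite{Wang} obtained scaling limits for weighted unrooted plane trees with a given diameter. Ramzews and Stufler~\cite{RS} fixed the number of vertices instead. They proved an approximation by planted trees that transfers scaling limits, local limits and tail bounds to the unrooted model. Their proof controls symmetries by cycle index sums and a comparison of radii of convergence. It identifies the small attached tree through a limit theorem for Gibbs partitions~\cite[Thm.~3.1]{Gibbs}. Both steps use that the partition function of simply generated trees is a subexponential sequence~\cite[Lem.~3.3]{Gibbs}, a fact that rests in turn on the strong ratio limit property and on results from~\cite{Janson}.

The present note proves the same theorem without any of these tools. We write a pair of Galton--Watson trees as a word with independent letters, and check that conditioning on total size $n$ costs only a factor $e^{o(n)}$. Whatever is exponentially unlikely for independent letters is then exponentially unlikely for the trees. This is applied twice. A symmetric tree is described by a periodic word, which gives the error bound. A fixed pattern occurs with nearly its expected frequency, which gives the limit of the small tree, because the edge joining the two trees is a uniform edge. Beyond textbook facts on trees, branching processes and integers, we use only the bounded differences inequality.

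Several ingredients have a history. The splitting into two planted trees and the use of the centre to classify symmetries are taken from~\cite{RS}, and centres are used similarly in~\cite{Wang}. Playing an exponential deviation bound against a subexponential lower bound is the idea of Neveu's proof of the strong ratio limit theorem~\cite{Neveu}, which was adapted for the study of trees in~\cite{AD,ADG}. Our lower bound is known~\cite[Thm.~18.6]{Janson}, and we reprove it by Fekete's supermultiplicativity argument. Laws of large numbers for fringe subtrees go back to Aldous~\cite{Aldous}, see also~\cite[Thm.~7.12]{Janson}. What we add is the observation that, with re-rooting and a direct count of periodic words, the crude lower bound suffices for the whole theorem.

\section*{Outline of the paper}

Section~\ref{sec:main} states the theorem, and Section~\ref{sec:strategy} reduces it to three lemmas. Section~\ref{sec:prelim} collects standard facts, and Section~\ref{sec:proof} proves the lemmas. Section~\ref{sec:counter}, which is not needed for the theorem, contains the counterexample.

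\section*{Notation}

Trees are unlabelled, and $|T|$ is the number of vertices of $T$. We write $d_T(v)$ for the degree and $d_T^+(v)$ for the outdegree of a vertex $v$. The \emph{fringe subtree} at $v$ consists of $v$ and its descendants. For random variables on a countable set, the total variation distance is
\[
\dtv(X,Y)=\sum_x\big(\PP(X=x)-\PP(Y=x)\big)^+ .
\]
The notation $K_n=O_p(1)$ means that the sequence $(K_n)$ is tight. Statements of~\cite{RS,Gibbs} are numbered as in the arXiv versions.

\section{Main result}\label{sec:main}

Fix weights $\omega_k\ge0$, $k\ge0$, with $\omega_0>0$ and $\omega_k>0$ for some $k\ge2$. Let $\rho_\Phi$ be the radius of convergence of $\Phi(z)=\sum_k\omega_kz^k$. A planted plane tree $T$ and an unrooted plane tree $U$ have weights
\[
\omega(T)=\prod_{v\in T}\omega_{d_T^+(v)}
\qquad\text{and}\qquad
\bar\omega(U)=\prod_{v\in U}\omega_{d_U(v)-1}.
\]
Let $\cT_m$ be a planted plane tree with $m$ vertices, drawn with probability proportional to $\omega$. Let $\cU_n$ be drawn from the set $\scU_n$ of unrooted plane trees with $n\ge2$ vertices, with probability proportional to $\bar\omega$. Throughout, $n$ is restricted to \emph{admissible} values, those for which some tree in $\scU_n$ has positive weight. Since $\sum_v(d_U(v)-1)=n-2$, the number $d=\gcd\{k:\omega_k>0\}$ then divides $n-2$.

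Given planted plane trees $A$ and $B$, let $A*B$ be the unrooted plane tree obtained by joining their roots with an edge. Here each root is regarded as the parent of the other, and the cyclic order at a vertex lists its parent and then its children. Note that $A*B=B*A$.

For $\rho_\Phi>0$, the canonical offspring distribution of~\cite{Janson,RS} is
\begin{equation}\label{eq:offspring}
\PP(\xi=k)=\pi_k:=\omega_k\tau^k/\Phi(\tau),\qquad k\ge0,
\end{equation}
where $\tau$ is the solution of $\tau\Phi'(\tau)=\Phi(\tau)<\infty$ in $(0,\rho_\Phi]$ if there is one, and $\tau=\rho_\Phi$ otherwise. Let $\cT$ be the Galton--Watson tree with this offspring distribution. It is critical or subcritical, and hence almost surely finite (see Section~\ref{sec:tilt}).

\begin{theorem}[{Ramzews and Stufler~\cite[Thm.~2.2]{RS}}]\label{te:main}
Let $\rho_\Phi>0$. There exist random planted plane trees $\cV_n$, independent of $(\cT_m)_m$, and constants $C,c>0$ with the following properties. Put $K_n=|\cV_n|$ and $\cS_n=\cT_{n-K_n}*\cV_n$. Then
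\[
\dtv(\cU_n,\cS_n)\le Ce^{-cn}\qquad\text{for all admissible $n$.}
\]
Moreover $\dtv(\cV_n,\cT)\to0$. In particular, $\cV_n$ converges to $\cT$ in distribution and $K_n=O_p(1)$.
\end{theorem}

\section{Proof strategy}\label{sec:strategy}

Assume $\rho_\Phi>0$. Let $q_n$ be the probability that two independent copies of $\cT$ have $n$ vertices in total. Let $(\cA_n,\cB_n)$ be the pair conditioned on this event, and put $\cJ_n=\cA_n*\cB_n$. The first lemma is the crude estimate from which the other two follow.

\begin{lemma}\label{le:lower}
We have $q_n=e^{-o(n)}$ as $n\to\infty$ with $n\equiv2 \pmod d$.
\end{lemma}

\begin{lemma}\label{le:sym}
There are $C,c>0$ with $\dtv(\cU_n,\cJ_n)\le Ce^{-cn}$ for all admissible $n$.
\end{lemma}

\begin{lemma}\label{le:small}
Every finite planted plane tree $T$ satisfies
\[
\liminf_{n\to\infty}\PP(\cA_n=T)\ge\tfrac12\,\PP(\cT=T).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{te:main}]
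Take $(\cA_n,\cB_n)$ independent of $(\cT_m)_m$. Let $\cV_n$ be the smaller of the two trees, choosing $\cA_n$ in case of a tie. Given their sizes $a$ and $b$, the two trees are independent and distributed like $\cT_a$ and $\cT_b$ (Section~\ref{sec:tilt}). Hence, given $\cV_n$, the other tree is distributed like $\cT_{n-K_n}$. So $\cS_n$ has the law of $\cJ_n$, and Lemma~\ref{le:sym} gives the error bound.

For $n>2|T|$ we have $\PP(\cV_n=T)=2\,\PP(\cA_n=T)$ by symmetry. By Lemma~\ref{le:small} and dominated convergence,
\[
\dtv(\cT,\cV_n)=\sum_T\big(\PP(\cT=T)-\PP(\cV_n=T)\big)^+\to0.\qedhere
\]
\end{proof}

It was conjectured in~\cite[Rem.~3.3]{RS} that the approximation remains valid when $\rho_\Phi=0$. This is not the case, even if we only ask for an error that tends to zero.

\begin{proposition}\label{pr:counter}
There is a weight sequence with $\rho_\Phi=0$ such that, for any random planted plane trees $\cV_n$ with $K_n=|\cV_n|<n$ and $K_n=O_p(1)$,
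\[
\liminf_{n\to\infty,\ n\text{ even}}\dtv(\cU_n,\cT_{n-K_n}*\cV_n)\ge1/3.
\]
\end{proposition}

\section{Preliminaries}\label{sec:prelim}

\subsection{Galton--Watson trees and tilting}\label{sec:tilt}

Put $h(t)=\sum_{k\ge2}(k-1)\omega_kt^k$, so that $t\Phi'(t)-\Phi(t)=h(t)-\omega_0$. By monotone convergence there is a largest $t$ with $h(t)\le\omega_0$. It is finite and lies in $(0,\rho_\Phi]$, and $\Phi(t)<\infty$. If $t<\rho_\Phi$, then $h(t)=\omega_0$ by continuity. As $h$ is strictly increasing where it is finite, this $t$ is the number $\tau$ in~\eqref{eq:offspring}. Since $\EE\xi-1=(h(\tau)-\omega_0)/\Phi(\tau)$, we obtain
\begin{equation}\label{eq:cases}
\EE\xi=1,\qquad\text{or else}\qquad \EE\xi<1\ \text{ and }\ \tau=\rho_\Phi .
\end{equation}
As $\pi_0>0$, the extinction criterion shows that $\cT$ is almost surely finite.

Define $\pi(T)$ and $\bar\pi(U)$ like $\omega(T)$ and $\bar\omega(U)$, with $\pi_k$ in place of $\omega_k$. Then $\PP(\cT=T)=\pi(T)$. The degree sum of a tree depends only on its size, and hence so does the factor by which its weight has changed. Thus $\cT_m$ is distributed like $\cT$ conditioned on $|\cT|=m$, and $\PP(\cU_n=U)$ is proportional to $\bar\pi(U)$.

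\subsection{Trees as words}\label{sec:words}

For a word $x=x_1\cdots x_m$ of non-negative integers put $\pi(x)=\prod_i\pi_{x_i}$. This is the probability that $m$ independent copies of $\xi$ spell $x$. The \emph{code} (or {\L}ukasiewicz word) of a planted plane tree lists its outdegrees in depth-first order. It determines the tree and has the same $\pi$-weight. The codes of length $m$ are exactly the words with
\[
\sum_{i\le j}(x_i-1)\ge0\quad\text{for } j<m,\qquad\sum_{i\le m}(x_i-1)=-1 .
\]
In particular, no code is a proper prefix of another. So a sequence of trees can be recovered from the concatenation of their codes. Also, if the code of $T$ occurs as a block starting at the $i$th letter of such a concatenation, then $T$ is the fringe subtree at the $i$th vertex, since the code of that subtree starts at the same letter.

\subsection{Rooting at an edge}\label{sec:root}

Let $U\in\scU_n$. Deleting one of its $2(n-1)$ oriented edges $e$ leaves planted plane trees $A_e$ and $B_e$, rooted at the tail and the head of $e$, with $U=A_e*B_e$ and $\bar\pi(U)=\pi(A_e)\pi(B_e)$. Every pair $(A,B)$ with $A*B=U$ arises in this way. Two oriented edges give the same pair if and only if they lie in the same orbit of the group $\Aut(U)$ of automorphisms preserving the cyclic orders.

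An automorphism that fixes an oriented edge fixes all neighbours of its ends, and by induction all vertices. So each orbit has $|\Aut(U)|$ elements, and there are $2(n-1)/|\Aut(U)|$ pairs with $A*B=U$. Each is taken by $(\cA_n,\cB_n)$ with probability $\bar\pi(U)/q_n$. Therefore $q_n>0$ exactly for admissible $n$, and
\begin{equation}\label{eq:law}
\PP(\cJ_n=U)=\frac{2(n-1)\,\bar\pi(U)}{q_n\,|\Aut(U)|}.
\end{equation}
Furthermore, given $\cJ_n=U$, the pair $(\cA_n,\cB_n)$ is distributed like $(A_e,B_e)$ for a uniform oriented edge $e$. If $M_T(U)$ counts the oriented edges with $A_e=T$, this yields
\begin{equation}\label{eq:reroot}
\PP(\cA_n=T)=\frac{\EE[M_T(\cJ_n)]}{2(n-1)}.
\end{equation}

\section{Proof of the main result}\label{sec:proof}

\subsection{The cost of conditioning (Proof of Lemma~\ref{le:lower})}

We first show that $G(z)=\EE[z^{|\cT|}]$ is infinite for every $z>1$. Otherwise $s=G(z)$ lies in $(1,\infty)$, and decomposing $\cT$ at its root gives $s=z\,\EE[s^\xi]$. Hence $\EE[s^\xi]<s$. This contradicts~\eqref{eq:cases}: in the first case $\EE[s^\xi]\ge s$ by Jensen's inequality, and in the second $\EE[s^\xi]=\Phi(s\tau)/\Phi(\tau)=\infty$.

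Let $u_m$ be the total $\pi$-weight of the words $x$ of length $m$ whose sums $\sum_{i\le j}(x_i-1)$ are all non-negative and vanish for $j=m$. These are the codes of length $m+1$ with their final $0$ removed, and they are closed under concatenation. Thus
\[
\PP(|\cT|=m+1)=\pi_0u_m,\qquad u_{a+b}\ge u_au_b .
\]
Clearly $u_m=0$ unless $d$ divides $m$, and $u_k\ge\pi_k\pi_0^{k-1}$ for $k\ge1$. Every large multiple of $d$ is a sum of integers $k\ge1$ with $\pi_k>0$. So there is an $m_0$ with $u_m>0$ for all multiples $m\ge m_0$ of $d$.

Let $\epsilon>0$. As $G(e^{\epsilon/2})=\infty$, some $a\ge1$ satisfies $u_a\ge e^{-\epsilon a}$. Write any multiple $m\ge m_0$ of $d$ as $ja+b$ with $m_0\le b<m_0+a$. Then $d$ divides $b$, so
\[
u_m\ge u_a^j\,u_b\ge\delta e^{-\epsilon m}
\]
for some $\delta>0$ that does not depend on $m$. Finally, $1\ge q_n\ge\PP(|\cT|=1)\,\PP(|\cT|=n-1)=\pi_0^2u_{n-2}$. \qed

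\subsection{Symmetric trees are rare (Proof of Lemma~\ref{le:sym})}

Call $U$ \emph{symmetric} if $|\Aut(U)|>1$. Let $W_n$ be the total $\bar\pi$-weight of $\scU_n$, and $s_n$ that of its symmetric trees. Summing~\eqref{eq:law} over $U$ gives $q_n\le2(n-1)W_n$. Hence~\eqref{eq:law} shows that $\PP(\cJ_n=U)\ge\bar\pi(U)/W_n=\PP(\cU_n=U)$ whenever $U$ is not symmetric. It follows that
\begin{equation}\label{eq:tv}
\dtv(\cU_n,\cJ_n)\le s_n/W_n\le 2n\,s_n/q_n .
\end{equation}

A non-trivial automorphism of $U$ preserves the centre of $U$, which is a vertex or an edge, and it fixes no oriented edge. This leaves two cases.
\begin{enumerate}
\item It reverses an edge $e$. Then $A_e=B_e$. The code $x$ of $A_e$ has length $n/2$ and determines $U$, and $\bar\pi(U)=\pi(x)^2$.
\item It fixes a vertex and acts on the branches there as a rotation of some order $r$, with $2\le r\le n-1$. Then the list of branches consists of $r$ repetitions of one block. The concatenation $x$ of the codes in this block has length $(n-1)/r$. The pair $(r,x)$ determines $U$, and $\bar\pi(U)\le\pi(x)^r$.
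\end{enumerate}
Put $\theta=\max_k\pi_k<1$. Summing over all words of length $\ell$ gives, for $r\ge2$,
\[
\sum_x\pi(x)^r\le\theta^{\ell(r-1)}\sum_x\pi(x)\le\theta^{\ell r/2}.
\]
In both cases $\ell r\ge n-1$, and there are at most $n$ choices for the case and for $r$. So $s_n\le n\,\theta^{(n-1)/2}$. By~\eqref{eq:tv} and Lemma~\ref{le:lower}, the claim holds for any $0<c<\frac12\log(1/\theta)$ and a suitable $C$. \qed

\subsection{The small tree (Proof of Lemma~\ref{le:small})}

Put $k=|T|$, and let $N(x)$ count the occurrences of the code of $T$ as a block of consecutive letters in a word $x$. Let $X_n$ be the code of $\cA_n$ followed by that of $\cB_n$. By Section~\ref{sec:words}, each occurrence in $X_n$ starts at a vertex with fringe subtree $T$. The edge $e$ of $\cJ_n$ leading from this vertex to its parent satisfies $A_e=T$, where the two roots are again parents of each other. Distinct vertices give distinct oriented edges, so
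\begin{equation}\label{eq:MN}
M_T(\cJ_n)\ge N(X_n).
\end{equation}

The bounded differences inequality~\cite[Lem.~1.2]{McD} states that if $Y$ has $n$ independent coordinates, and changing one coordinate changes $f$ by at most $k$, then $\PP(|f(Y)-\EE f(Y)|\ge t)\le2\exp(-2t^2/(nk^2))$ for $t>0$. We apply it to $f=N$ and a word $Y$ of $n\ge k$ independent copies of $\xi$, for which $\EE N(Y)=(n-k+1)\pi(T)$. As $\PP(X_n=x)\le\PP(Y=x)/q_n$ for every word $x$, we get for each $\epsilon>0$
\[
\PP\big(|N(X_n)-(n-k+1)\pi(T)|\ge\epsilon n\big)\le 2e^{-2\epsilon^2n/k^2}/q_n .
\]
The right side tends to zero by Lemma~\ref{le:lower}. As $0\le N(X_n)\le n$, it follows that $\EE[N(X_n)]/n\to\pi(T)$. Now~\eqref{eq:reroot} and~\eqref{eq:MN} give the claim. This completes the proof of Theorem~\ref{te:main}. \qed

\section{The superexponential case}\label{sec:counter}

For rapidly growing weights, simply generated trees are known to be close to stars~\cite{JJS}. The following example exploits the large automorphism group of the star.

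\begin{proof}[Proof of Proposition~\ref{pr:counter}]
Set $\omega_0=\omega_1=\omega_2=1$. For $n=6,8,10,\dots$ in turn, let $R_n$ be the total weight of the trees in $\scU_n$ with all degrees at most $n-3$. It depends only on $\omega_0,\dots,\omega_{n-4}$, so we may define
\[
\omega_{n-3}=\omega_{n-2}=L_n:=n!+R_n .
\]
Then $\rho_\Phi=0$. For even $n\ge6$, just two trees of $\scU_n$ are not counted by $R_n$: the star, and the star on $n-1$ vertices with one edge subdivided. Both have weight $L_n$. Hence $\cU_n$ is a star with probability $L_n/(2L_n+R_n)\ge1/3$.

Let $T^\circ$ be the planted tree whose root has $n-2$ children, all of them leaves. It has weight $L_n$. So does each of the $n-3$ planted trees with $n-1$ vertices whose root has $n-3$ children. Thus $\PP(\cT_{n-1}=T^\circ)\le1/(n-2)$. If $\cT_{n-K_n}*\cV_n$ is a star, then one of its two parts is a single vertex and the other is $T^\circ$. This requires $K_n=n-1$ or $\cT_{n-1}=T^\circ$, and both events have probability tending to zero.
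\end{proof}

\end{document}
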